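\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\CS}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\cc}{\mathfrak c}
\newcommand{\op}{\operatorname}
\renewcommand{\epsilon}{\varepsilon}

\title{Monopole spectral invariants and the quantitative closing lemma for contact three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hutchings proved that on a closed contact three-manifold of volume $V$, a positive deformation of the contact form of width $(V+o(1))/L$ creates a Reeb orbit of action at most $L$. We prove this directly from monopole Floer homology. The proof uses neither holomorphic curves nor embedded contact homology, and it does not quote a Weyl law. Its main step shows that a symplectic ball forces a jump in the min-max values of the Chern-Simons-Dirac functional. This follows from the Seiberg-Witten energy identity on the blowup and the lower semicontinuity of a Dirichlet integral.
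\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The quantitative closing lemma}

Let $\lambda$ be a contact form on a closed three-manifold $Y$, oriented by $\lambda\wedge d\lambda$, and write $\op{vol}(Y,\lambda)=\int_Y\lambda\wedge d\lambda$. A \emph{Reeb orbit} is a closed orbit of the Reeb vector field $R$, and its \emph{action} is its period. An \emph{orbit set} is a finite, possibly empty, collection of simple Reeb orbits with positive integer weights. Its action is the weighted sum of their actions.

For a smooth function $f\ge 0$ on $Y$, give
\[
M_f=\{(s,y)\in\R\times Y\mid 0<s<f(y)\}
\]
the symplectic form $d(e^s\lambda)$. Let $B^4(\delta)=\{z\in\mathbb C^2\mid \pi|z|^2\le\delta\}$. The next two definitions come from \cite{H}.

\begin{definition}
Let $\U\subset Y$ be open and nonempty. A \emph{positive deformation} supported in $\U$ is a smooth family $\lambda_\tau=e^{f_\tau}\lambda$, $\tau\in[0,1]$, in which every $f_\tau$ vanishes outside $\U$, $f_0\equiv0$, $f_1\ge0$ and $f_1\not\equiv0$. Its \emph{width} is the supremum of those $\delta$ for which $B^4(\delta)$ embeds symplectically in $M_{f_1}$.
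\end{definition}

\begin{definition}
$\op{Close}^L(Y,\lambda)$ is the infimum of the numbers $\delta>0$ such that, for every $\U$ and every positive deformation supported in $\U$ of width at least $\delta$, some $\lambda_\tau$ has a Reeb orbit which meets $\U$ and has action at most $L$.
\end{definition}

Our purpose is to give a simpler proof of the following result of Hutchings \cite[Thm.~1.6]{H}.

\begin{theorem}[proved in \S\ref{sec:closing}]
\label{thm:main}
Every closed contact three-manifold satisfies
\[
\limsup_{L\to\infty}\left(L\cdot\op{Close}^L(Y,\lambda)\right)\le\op{vol}(Y,\lambda).
\]
\end{theorem}

\begin{remark}
The later account \cite[\S1.7]{Hnotes} asks only that the orbit meet the closed support of the deformation, and comments that its proof seems to need this change. We keep the original definition, which gives the stronger theorem. Lemma~\ref{lem:sard} makes this possible.
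\end{remark}

\subsection{Monopole spectral invariants}

Theorem~\ref{thm:main} follows quickly from four properties of a sequence of spectral invariants.

\begin{theorem}[proved in \S\ref{sec:properties}]
\label{thm:properties}
Let $Y$ be closed, connected and oriented. One can assign real numbers $c_1(\lambda),c_2(\lambda),\ldots$ to each positive contact form $\lambda$ on $Y$ so that the following hold.
\begin{description}
\item{(Asymptotics)} $c_k(\lambda)=\sqrt{2k\op{vol}(Y,\lambda)}+O(k^{2/5})$ as $k\to\infty$.
\item{(Continuity)} If $|f|<\epsilon$, then $e^{-\epsilon}c_k(\lambda)\le c_k(e^f\lambda)\le e^\epsilon c_k(\lambda)$.
\item{(Ball)} If $k\ge2$, $f\ge0$, and $B^4(\delta)$ embeds symplectically in $M_f$, then
\[
c_k(e^f\lambda)\ge c_{k-1}(\lambda)+\delta.
\]
\item{(Spectrality)} $c_k(\lambda)$ is the action of an orbit set of $\lambda$.
\end{description}
\end{theorem}

To define $c_k$, we perturb the Chern-Simons-Dirac functional using $r\,d\lambda$, as Taubes does. Its min-max values grow linearly in $r$, and $c_k$ is the $k$th slope minus a constant independent of $k$. No nondegeneracy of $\lambda$ is needed at any point.

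\subsection{Relation with other work}

{\bf Earlier proofs.} The proof in \cite{H,Hnotes} rests on five bodies of work:
\begin{enumerate}
\item the construction of embedded contact homology (ECH) \cite{obg};
\item Taubes's isomorphism of ECH with monopole Floer cohomology, including the $U$ map \cite{Tech};
\item ECH cobordism maps and the holomorphic curves which they detect \cite{cc2};
\item the ECH Weyl law \cite{vc};
\item max-min invariants of holomorphic curves and their behavior under neck stretching.
\end{enumerate}
A variant in \cite[\S6.5]{H} avoids the last item, and is short once the first four are granted. Our simplification is to use none of the five. From gauge theory we quote the formal properties of monopole Floer homology \cite{KM}, Taubes's pointwise bounds on solutions, and the spectral flow estimate. These are stated in \S\ref{sec:prelim}, and versions of all three already underlie items 2--4. The new step is the proof of the Ball property in \S\ref{sec:ball}. It needs no pointwise estimates in four dimensions and extracts no limiting curve.

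{\bf Min-max values.} The min-max construction and the formula for its $r$-derivative are due to Taubes \cite{T}. They were used to bound the ECH spectrum from above in \cite{vc}, and from both sides by Sun \cite{Sun} and by Cristofaro-Gardiner and Savale \cite{CS}, who obtained the exponent $2/5$. Our \S\ref{sec:def} is a condensed form of their argument. Related gauge-theoretic spectral invariants appear in \cite{CPZ,Nguyen}, and Shibata \cite{Shibata} studies capacities and Weyl laws through min-max theory for the abelian Higgs energy.

{\bf Symplectic forms and Reeb orbits.} The model for \S\ref{sec:ball} is Taubes's inequality for basic classes of closed symplectic four-manifolds \cite{T95}. Trading a ball for an exceptional sphere is classical \cite{MP}. Spectrality is a form of Taubes's convergence theorem \cite[Thm.~2.1]{T} which keeps track of the action. We include a short proof in the spirit of the Jacobian estimates of Jerrard and Soner \cite{JS}. Another approach to Taubes's theorem which avoids the vortex equations is given in \cite{EPT}.

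{\bf Closing lemmas.} The deduction in \S\ref{sec:closing} follows \cite{H}, which builds on ideas of Irie \cite{Irie} and of Edtmair and Hutchings \cite{EH}.

\subsection{Outline of the rest of the paper}

The quoted results are collected in \S\ref{sec:prelim}. In \S\ref{sec:minmax} we study min-max values at finite $r$. In \S\ref{sec:properties} we let $r\to\infty$ and prove Theorem~\ref{thm:properties}. Theorem~\ref{thm:main} is deduced in \S\ref{sec:closing}.

\section{Preliminaries}
\label{sec:prelim}

Until \S\ref{sec:closing}, $Y$ is connected. Call a metric $g$ \emph{adapted} to $\lambda$ if $|\lambda|$ is constant and ${*d\lambda}=2\lambda$. Every contact form has an adapted metric with $|\lambda|=1$, and this metric is also adapted to $t\lambda$ for each constant $t>0$. Write $V=\op{vol}(Y,\lambda)$. The letter $K$ denotes positive constants, which do not depend on $k$ or $r$ unless we say otherwise.

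\subsection{The Seiberg-Witten equations}

We follow the conventions of \cite{KM}, with two rescalings. Our spinors are theirs divided by $\sqrt8\,\pi$. For a spin-c connection $A$, we let $F_A$ be $i/4\pi$ times the curvature of the determinant line. Thus $F_A$ is a real two-form representing $c_1/2$.

A \emph{cobordism} is a compact connected oriented Riemannian four-manifold $X$ with $\partial X=Y_+-Y_-$, where $Y_\pm$ are copies of $Y$ and the metric is a product near $\partial X$. Given a spin-c structure with Clifford multiplication $\rho$ and a positive spinor $\phi$, define a real self-dual form $q(\phi)$ by $\rho(iq(\phi))=8\pi(\phi\phi^*)_0$. For a self-dual form $\omega$ and a real number $r$, the Seiberg-Witten equations are
\begin{equation}
\label{eq:sw4}
2F_A^++q(\phi)=r\omega,\qquad D_A\phi=0.
\end{equation}

For a connection $B$ and spinor $\psi$ on $Y$, put
\[
\E(B)=\int_Y\lambda\wedge F_B,\qquad \D(B,\psi)=\int_Y\langle D_B\psi,\psi\rangle.
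\]
On a cobordism, $\Delta$ denotes the value of a functional on $Y_+$ minus its value on $Y_-$. Let
\[
Q(A,\phi)=\int_X\left(|\nabla_A\phi|^2+\tfrac14\op{scal}|\phi|^2\right).
\]
Every pair $(A,\phi)$ satisfies the \emph{energy identity}
\begin{multline}
\label{eq:energy}
\tfrac14\|2F_A^++q(\phi)-r\omega\|_2^2+\|D_A\phi\|_2^2
+\int_X\left(r\omega-\tfrac12F_A\right)\wedge F_A-\Delta\D\\
=\tfrac12\|F_A\|_2^2+\tfrac14\|q(\phi)-r\omega\|_2^2+Q(A,\phi).
\end{multline}
For $r=0$ this is the integrated Weitzenb\"ock formula \cite[\S4.5]{KM}. The general case follows by expanding the squares.

The restriction of $q$ to $Y$ is given by $({*q}(\psi))(v)=\langle-2\pi i\rho(v)\psi,\psi\rangle$. Replacing $B$ by $B-2\pi ib$, for a real one-form $b$, adds $db$ to $F_B$ and adds $\int_Yb\wedge q(\psi)$ to $\D$. The canonical spin-c structure of $\lambda$ has a spinor $u$ with $q(u)=d\lambda$, and a connection $B_0$ with $D_{B_0}u=0$; see \cite[\S2]{T}. Put $\kappa(\lambda,g)=\E(B_0)$. By the variation formulas just given, \emph{every} connection $B$ on the canonical spin-c structure satisfies
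\begin{equation}
\label{eq:kappa}
\E(B)-\D(B,u)=\kappa(\lambda,g).
\end{equation}

Now fix a spin-c structure $\mathfrak s$ on $Y$ with torsion $c_1$, for example one coming from a spin structure. For connections on $\mathfrak s$ we can write $F_B=db$ and define the gauge-invariant functionals
\[
\CS(B)=\tfrac12\int_Yb\wedge db,\qquad \F_r=r\E-\CS-\D.
\]
On $\R\times Y$ with $\omega=2(d\lambda)^+$, the equations \eqref{eq:sw4} in temporal gauge are the upward gradient flow of $\F_r$ for the metric $\|\dot b\|_2^2+2\|\dot\psi\|_2^2$. We call the critical points \emph{$r$-solutions}. They satisfy
\begin{equation}
\label{eq:sw3}
F_B+q(\psi)=r\,d\lambda,\qquad D_B\psi=0,
\end{equation}
and are \emph{reducible} if $\psi=0$.

\subsection{Monopole Floer homology}

Let $H_j=\widehat{HM}{}^{-j}(Y,\mathfrak s;\Z/2)$, with a fixed choice of integer grading. We use the following facts from \cite{KM}. See \cite[\S\S2--3]{T} for the inclusion of the term $r\E$.

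\begin{description}
\item{(F1)} \cite[Ch.~10--11]{KM} There is a Banach space of gauge-invariant perturbations $h$ with
\[
|h|\le\|h\|,\qquad \|\nabla h(B,\psi)\|_2\le\|h\|(1+\|\psi\|_2).
\]
(The norm is a weighted $\ell^1$ norm on sums of bounded functions, and we take the weights large.) If $h_n\to0$, then critical points of $\F_r+h_n$ subconverge modulo gauge to an $r$-solution, and their Hessians converge too.

\item{(F2)} \cite[Ch.~14, 22]{KM} For generic $h$, the group $H_*$ is the homology of a complex which is finitely generated in each degree. Each generator lies over a critical point $\cc$ of $\F_r+h$. Let $\deg(\cc)$ be the degree given by the spectral flow of the gauge-fixed Hessian. If $\cc$ is irreducible, then the generator has degree $\deg(\cc)$. If $\cc$ is reducible, then it has degree at least $\deg(\cc)-K$.

\item{(F3)} \cite[Ch.~23--25]{KM} A cobordism $X$ with a spin-c structure extending $\mathfrak s$ induces a map $H_*(Y_+)\to H_*(Y_-)$. It is independent of metrics and perturbations, and is the identity for $[0,1]\times Y$. To compute it, attach collars of length one to $X$, followed by cylindrical ends. Use \eqref{eq:sw4} on $X$ and the perturbed gradient flows on the ends. On the collars, interpolate and add an arbitrarily small generic perturbation as in (F1). Whenever a matrix entry of the resulting chain map is nonzero, a possibly broken solution joins the two critical points.

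\item{(F4)} \cite[\S\S35.1, 39.3]{KM} In large degrees $H_*$ agrees with the nonzero periodic theory $\overline{HM}$, on which the map $U$ of degree $-2$ is invertible. We may therefore fix nonzero classes $\sigma_k\in H_{2k+j_0}$, $k\ge1$, with $U\sigma_{k+1}=\sigma_k$. The blowup of $[0,1]\times Y$, with the spin-c structure extending $\mathfrak s$ whose $c_1$ evaluates to $3$ on the exceptional sphere, induces the map $U$.
\end{description}

\subsection{Two estimates in three dimensions}

Suppose that $|\lambda|=1$ and $r\ge1$, and let $\cc=(B,\psi)$ be an $r$-solution. Split the spinor bundle as $E\oplus(E\otimes\ker\lambda)$ into the $\pm i$ eigenspaces of $\rho(\lambda)$. The connections $B$ and $B_0$ determine connections on the two summands, and the one on $E$ has curvature $-2\pi i(F_B-F_{B_0})$. Write
\[
\psi=\sqrt{r/\pi}\,(\alpha,\beta),\qquad w=1-|\alpha|^2.
\]

The first estimate consists of Taubes's pointwise bounds \cite[Lems.~2.2, 2.3]{T}, in which his parameter is our $4\pi r$. For $1\le j\le3$,
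\begin{equation}
\label{eq:pointwise}
\begin{gathered}
w\ge-K/r,\qquad r^2|\beta|^2\le K(1+r|w|),\\
|\nabla^j\alpha|\le Kr^{j/2},\qquad|\nabla^j\beta|\le Kr^{(j-1)/2}.
\end{gathered}
\end{equation}
We note some consequences. Equation \eqref{eq:sw3} gives
\begin{equation}
\label{eq:components}
{*(\lambda\wedge F_B)}=2r(w+|\beta|^2),\qquad|\iota_RF_B|\le Kr|\beta|.
\end{equation}
Hence $|F_B|\le K(1+r|w|)\le Kr$. The Riemannian volume of $Y$ is $V/2$, so integration gives
\begin{equation}
\label{eq:L1}
\E\le rV+K,\qquad \|F_B\|_1+r\|w\|_1+r\|\beta\|_1\le K(1+|\E|).
\end{equation}
The coexact primitive $b$ of $F_B$ has $\|b\|_3\le K\|F_B\|_{3/2}$ by the elliptic and Sobolev inequalities. Therefore
\begin{equation}
\label{eq:cs}
|\CS|\le K\|F_B\|_{3/2}^2\le Kr^{2/3}(1+|\E|)^{4/3}.
\end{equation}

The second estimate concerns spectral flow:
\begin{equation}
\label{eq:sf}
|\deg(\cc)-2\CS(\cc)|\le Kr^{3/2}.
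\end{equation}
Taubes \cite[Prop.~5.1]{T} proved this with the exponent $31/16$. We use the version in \cite[\S\S2.2, 3]{CS}, which is expressed there as a bound on the eta invariant of the Hessian at any solution. It does not matter how zero eigenvalues are counted in $\deg(\cc)$, because there are $O(r^{3/2})$ of them. Indeed, elements $\zeta$ of the kernel satisfy $\|\nabla_B\zeta\|_2^2\le Kr\|\zeta\|_2^2$ by the Weitzenb\"ock formula, while $\op{Tr}\exp(-\nabla_B^*\nabla_B/r)\le Kr^{3/2}$ by Kato's inequality.

\section{Min-max values}
\label{sec:minmax}

For generic $h$, let $a_k(r,h)$ be the least number $a$ such that $\sigma_k$ is represented by a cycle whose generators all have $\F_r+h\le a$.

\begin{lemma}
\label{lem:minmax}
\begin{description}
\item{(a)} The limit $a_k(r)=\lim_{h\to0}a_k(r,h)$ exists and is locally Lipschitz in $r$.
\item{(b)} Let $X$ be a spin-c cobordism whose map sends $\sigma_k$ to $\sigma_l$. Suppose that the boundary metrics are adapted to $\lambda_\pm$, and let $a^\pm$ denote the corresponding min-max values. Let $\omega$ be self-dual with $\omega|_{Y_\pm}=d\lambda_\pm$. Then for every $r$, the equations \eqref{eq:sw4} have a solution on $X$ with
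\[
\Delta\F_r\le a_k^+(r)-a_l^-(r)+1.
\]
\end{description}
\end{lemma}

\begin{proof}
In this proof $r$ stays in a bounded interval, on which $K$ may depend. We first check that $\F_r$ is almost increasing along a collar. Put $N=\|\nabla\F_r(B,\psi)\|_2$. Apply \eqref{eq:energy}, with $\omega=0$, to the constant path $(B,\psi)$ on $[0,1]\times Y$. The quartic term dominates the scalar curvature term, and $\nabla\F_r-\nabla\F_0$ is bounded, so
\[
|\E(B)|+\|\psi\|_2\le K(1+N).
\]
Suppose a path $\gamma(t)$, $t\in[0,1]$, satisfies $\dot\gamma=\nabla\F_{r(t)}+p$, where $|\dot r|\le K\epsilon$ and $\|p\|_2\le K\epsilon(1+\|\psi\|_2)$. Then for small $\epsilon$,
\begin{equation}
\label{eq:collar}
\frac d{dt}\F_{r(t)}(\gamma(t))\ge N^2-K\epsilon(1+N)^2\ge-2K\epsilon.
\end{equation}

Next, apply a chain map from (F3) to a cycle realizing the min-max value of $\sigma_k$. If the image represents $\sigma_l$, then it contains a generator at or above the min-max level of $\sigma_l$. So there is a broken solution whose positive limit lies at or below the first level, and whose negative limit lies at or above the second. The perturbed functionals increase along gradient lines. Hence the same two bounds hold at the outer boundaries of the collars.

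(a) Take a single collar interpolating between $(r,h)$ and $(r',h')$, with $|r-r'|,\|h\|,\|h'\|\le\epsilon$. By \eqref{eq:collar} and symmetry, $|a_k(r,h)-a_k(r',h')|\le K\epsilon$. Both claims follow.

(b) Along $Y_\pm$ we have $\omega=2(d\lambda_\pm)^+$. Extend $\omega$ over the collars so that it is everywhere within $\epsilon$ of this form, and equal to it near the ends. Take all perturbations of norm at most $\epsilon$, and restrict the solution found above to $X$. By \eqref{eq:collar} and (a), it satisfies the required bound when $\epsilon$ is small.
\end{proof}

\begin{lemma}
\label{lem:carrier}
Suppose $|\lambda|=1$. Then $a_k(1)\ge-K$, and for almost every $r\ge1$ there is an $r$-solution $\cc_r$ with
\[
a_k(r)=r\E(\cc_r)-\CS(\cc_r),\qquad a_k'(r)=\E(\cc_r),\qquad\CS(\cc_r)\le k+Kr^{3/2}.
\]
If $\cc_r$ is irreducible, then $|\CS(\cc_r)-k|\le Kr^{3/2}$.
\end{lemma}

\begin{proof}
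For any $r\ge1$, take generators of degree $2k+j_0$ at level $a_k(r,h_n)$ with $h_n\to0$, and let $\cc_r$ be a limit as in (F1). Since $\D$ vanishes on solutions, the first equation holds. At $r=1$ it gives $a_k(1)\ge-K$, because $|F_B|\le K$. The bounds on $\CS$ follow from (F2) and \eqref{eq:sf}, since the approximating generators are eventually irreducible if $\cc_r$ is.

It remains to compute $a_k'$. In Coulomb gauge, the equations \eqref{eq:sw3} are polynomial, and their linearization has closed range and finite-dimensional kernel. By the implicit function theorem, the set of pairs $(r,\cc)$ solving them is locally a finite-dimensional real analytic set. It is therefore a countable union of smooth manifolds, on each of which
\[
d\big(\F_r(\cc)\big)=\E(\cc)\,dr.
\]
Discard the critical values of $r$ on these manifolds, which form a null set. Near each remaining point of such a manifold, $\F_r(\cc)=\ell(r)$ and $\E(\cc)=\ell'(r)$ for a smooth function $\ell$. Countably many functions $\ell$ suffice. For each of them, $a_k'=\ell'$ almost everywhere on the set $\{a_k=\ell\}$.
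\end{proof}

\section{Definition and properties of the spectral invariants}
\label{sec:properties}

\subsection{The definition and the asymptotics}
\label{sec:def}

\begin{proposition}
\label{prop:limit}
Suppose $|\lambda|=1$. For every $k$, the quantities $a_k(r)/r$ and $\E(\cc_r)$ have a common finite limit as $r\to\infty$ outside a null set. This limit differs from $\sqrt{2kV}$ by at most $Kk^{2/5}$.
\end{proposition}

\begin{proof}
Put $y=(a_k(r)+k)/r$ and $z=(\CS(\cc_r)-k)/r$. By Lemma~\ref{lem:carrier}, almost everywhere
\begin{equation}
\label{eq:ode}
\E(\cc_r)=y+z,\qquad y'=z/r,
\end{equation}
and $|z|\le K\sqrt r$ whenever $\cc_r$ is irreducible.

\emph{Step 1.} Let $K_0\ge V$ be a constant valid in Lemma~\ref{lem:carrier}. Let $r_1$ be the positive root of $Vr^2/2=k+K_0r^{3/2}$. Then
\[
1\le r_1\le K\sqrt k,\qquad Vr_1\le\sqrt{2kV}+2K_0\sqrt{r_1}.
\]
We claim that
\begin{equation}
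\label{eq:rough}
\big|y(r)-\sqrt{2kV}\big|\le K\sqrt r\qquad(r\ge r_1).
\end{equation}
If $\cc_r$ is reducible, then $\E=rV$ and $\CS=r^2V/2$. In that case $r\le r_1$ and
\[
y=rV/2+k/r\ge\sqrt{2kV}.
\]
Thus $|y'|\le K/\sqrt r$ at almost every point where $r>r_1$ or $y<\sqrt{2kV}$. Since $y(1)\ge k-K\ge\sqrt{2kV}-K-V/2$, integration gives the lower bound in \eqref{eq:rough}. For $r>r_1$, \eqref{eq:L1} and \eqref{eq:ode} give $y\le rV+K\sqrt r$. Hence $y(r_1)\le\sqrt{2kV}+K\sqrt{r_1}$, and integration from $r_1$ gives the upper bound.

\emph{Step 2.} Let $r_2=\max(r_1,k^{4/5})$, so that $|y(r_2)-\sqrt{2kV}|\le Kk^{2/5}$. By Step 1, the estimate
\begin{equation}
\label{eq:theta}
|\E(\cc_r)|\le K\big(\sqrt k+r^\theta\big)\qquad\text{for almost every }r>r_2
\end{equation}
holds with $\theta=1/2$. Whenever \eqref{eq:theta} holds, \eqref{eq:cs} and $r\ge\sqrt k$ give
\begin{equation}
\label{eq:z}
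|z|\le K\big(k^{2/3}r^{-1/3}+r^{\theta'}\big),\qquad\theta'=(4\theta-1)/3.
\end{equation}
Note that $k^{2/3}r_2^{-1/3}\le k^{2/5}$. So if $\theta'>0$, integrating \eqref{eq:ode} from $r_2$ proves \eqref{eq:theta} with $\theta'$ in place of $\theta$. The successive exponents are $1/2$, $1/3$, $1/9$, and we arrive at \eqref{eq:z} with $\theta'=-5/27$. Consequently $z\to0$ and $\int_{r_2}^\infty|y'|\,dr\le Kk^{2/5}$. By \eqref{eq:ode}, this proves the proposition.
\end{proof}

\begin{definition}
For a metric $g$ adapted to $\lambda$, set
\[
c_k(\lambda,g)=\lim_{r\to\infty}\frac{a_k(r)}r-\kappa(\lambda,g).
\]
\end{definition}

Replacing $\lambda$ by $t\lambda$, with $g$ fixed, replaces $a_k(r)$ by $a_k(tr)$ and $\kappa$ by $t\kappa$. So the limit exists for every adapted metric, and
\begin{equation}
\label{eq:scale}
c_k(t\lambda,g)=t\,c_k(\lambda,g).
\end{equation}
We show next that $c_k$ does not depend on $g$. The Asymptotics property is then Proposition~\ref{prop:limit}.

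\subsection{Continuity and the Ball property}
\label{sec:ball}

Let $\omega$ be a self-dual symplectic form on a cobordism $X$, not necessarily of constant length. Its canonical spin-c structure has first Chern class $c_1(TX,\omega)$ and carries a spinor $u$ with $q(u)=\omega$. Let $A_\omega$ be the unique spin-c connection for which $\nabla_{A_\omega}u$ is real-orthogonal to $iu$.

We recall why $D_{A_\omega}u=0$; compare \cite{T94,Scorpan}. In an orthonormal frame, the components of $q(u)$ are a fixed multiple of $\langle i\rho(e_j)\rho(e_l)u,u\rangle$, $j\ne l$. So the $j$th component of $d^*q(u)$ is a fixed nonzero multiple of
\[
\op{Re}\langle i\rho(e_j)D_{A_\omega}u,u\rangle+\op{Re}\langle i\nabla_ju,u\rangle.
\]
Here $d^*\omega=0$, and the second term vanishes by the choice of $A_\omega$. The spinors $i\rho(e_j)u$ form a real basis of the negative spinors, so $D_{A_\omega}u=0$.

The next lemma says that $(A_\omega,u)$ asymptotically minimizes $Q$ among pairs whose quadratic form is close to $\omega$, whatever their spin-c structure.

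\begin{lemma}
\label{lem:lsc}
Let $(A_n,v_n)$ be pairs in any spin-c structure on $X$ with $q(v_n)\to\omega$ in $L^2$. Then
\[
\liminf_{n\to\infty}Q(A_n,v_n)\ge Q(A_\omega,u)=\int_X\omega\wedge F_{A_\omega}-\Delta\D(A_\omega,u).
\]
\end{lemma}

\begin{proof}
The equality is \eqref{eq:energy} for $(A_\omega,u)$ with $r=1$, since $2\|F^+\|_2^2=\|F\|_2^2+\int F\wedge F$.

In each fiber, $q$ is $\nu=\sqrt8\,\pi$ times the Hopf map $(z_1,z_2)\mapsto(|z_1|^2-|z_2|^2,2z_1\bar z_2)$. Thus $|q(v)|=\nu|v|^2$, and so $|v_n|^2\to|u|^2$ in $L^2$. In particular the scalar curvature terms in $Q$ converge.

The derivative of $q$ at $v$ kills $iv$, and multiplies lengths by $2\nu|v|$ on the orthogonal complement of $iv$. Hence
\[
|\nabla q(v)|\le2\nu|v|\,|\nabla_Av|
\]
for every pair $(A,v)$, with equality for $(A_\omega,u)$. Put $Z=\nabla\omega/(2\nu^2|u|^2)$. It follows that
\[
|\nabla_Av|^2\ge\langle\nabla q(v),Z\rangle-\nu^2|v|^2|Z|^2,
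\]
again with equality for $(A_\omega,u)$. Multiply by a cutoff function $0\le\chi\le1$ supported in the interior of $X$, and integrate by parts:
\[
\int_X|\nabla_{A_n}v_n|^2\ge\int_X\Big(\langle q(v_n),\nabla^*(\chi Z)\rangle-\nu^2\chi|v_n|^2|Z|^2\Big)
\longrightarrow\int_X\chi|\nabla_{A_\omega}u|^2.
\]
Now let $\chi$ increase to $1$.
\end{proof}

\begin{proposition}
\label{prop:ball}
Let $\lambda_-=\lambda$ and $\lambda_+=e^f\lambda$ with $f>0$, and let $g_\pm$ be any adapted metrics.
\begin{description}
\item{(a)} $c_k(\lambda_+,g_+)\ge c_k(\lambda_-,g_-)$.
\item{(b)} If $k\ge2$ and $B^4(\delta)$ embeds symplectically in $M_f$, then $c_k(\lambda_+,g_+)\ge c_{k-1}(\lambda_-,g_-)+\delta$.
\end{description}
\end{proposition}

\begin{proof}
We prove (b). The proof of (a) is the same, with no blowup, $\delta=0$, and $k$ in place of $k-1$.

Decreasing $\delta$ by an arbitrarily small amount, we may assume that the embedding extends to a larger ball. Let $(X,\omega)$ be the symplectic blowup of the closure of $M_f$ along $B^4(\delta)$. Its exceptional sphere $S$ has area $\delta$ and self-intersection $-1$, and $c_1(TX)(S)=1$. Near $Y_\pm$ we can write $\omega=d(e^{2t}\lambda_\pm)$, which is self-dual for $dt^2+g_\pm$. Extend these metrics over $X$ keeping $\omega$ self-dual; this amounts to extending a compatible almost complex structure and a conformal factor.

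Away from a neighborhood of $S$, the form $\omega$ has a primitive restricting to $\lambda_\pm$ on $Y_\pm$. Extend this one-form over $X$. Its derivative differs from $\omega$ by a closed form supported near $S$, and evaluation on $S$ shows that the difference represents $-\delta\op{PD}(S)$. By Stokes's theorem, every spin-c connection $A$ on $X$ satisfies
\begin{equation}
\label{eq:stokes}
\int_X\omega\wedge F_A=\Delta\E-\delta\int_SF_A.
\end{equation}
For $A_\omega$ the last integral is $1/2$. Lemma~\ref{lem:lsc} and \eqref{eq:kappa} therefore give
\begin{equation}
\label{eq:canonical}
Q(A_\omega,u)=\Delta\kappa-\delta/2.
\end{equation}

Now use the spin-c structure in (F4). For it, $\int_SF_A=3/2$, and $\frac12\int_XF_A\wedge F_A-\Delta\CS$ is independent of $A$ by Stokes's theorem. Its cobordism map sends $\sigma_k$ to $\sigma_{k-1}$. Let $(A_r,\sqrt r\,v_r)$ be the solution given by Lemma~\ref{lem:minmax}(b). Insert it in \eqref{eq:energy}, use \eqref{eq:stokes}, and divide by $r$:
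\begin{equation}
\label{eq:key}
\frac r4\|q(v_r)-\omega\|_2^2+Q(A_r,v_r)\le\frac{a_k^+(r)-a_{k-1}^-(r)+K}r-\frac{3\delta}2.
\end{equation}
The right side converges as $r\to\infty$, while
\[
Q(A_r,v_r)\ge-K\|v_r\|_2^2\ge-K\big(1+\|q(v_r)-\omega\|_2\big).
\]
Hence $q(v_r)\to\omega$ in $L^2$. By Lemma~\ref{lem:lsc} and \eqref{eq:canonical}, passing to the limit in \eqref{eq:key} yields
\[
\Delta\kappa-\frac\delta2\le c_k(\lambda_+,g_+)-c_{k-1}(\lambda_-,g_-)+\Delta\kappa-\frac{3\delta}2.\qedhere
\]
\end{proof}

By (a) and \eqref{eq:scale}, we have $t\,c_k(\lambda,g)\ge c_k(\lambda,g')$ for all $t>1$ and all adapted metrics $g,g'$. So $c_k(\lambda)=c_k(\lambda,g)$ is independent of $g$. The same two facts give the Continuity property. The Ball property follows by applying (b) to $f+\epsilon$ and letting $\epsilon\to0$.

\subsection{Spectrality}

Take $|\lambda|=1$. Proposition~\ref{prop:limit} gives a sequence of $r$-solutions with $r\to\infty$ for which the closed forms $G=F_B-F_{B_0}$ satisfy $\int_Y\lambda\wedge G\to c_k(\lambda)$. By \eqref{eq:L1},
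\[
\|G\|_1\le K,\qquad\|w\|_1+\|\beta\|_1\le K/r,
\]
where $K$ may now depend on $k$. Pass to a subsequence so that $G$ converges weakly to a closed two-form $G_\infty$ with measure coefficients. It suffices to show that $G_\infty$ is the current of integration over an orbit set.

\emph{Step 1: the section $\alpha$ is almost parallel.} We claim that
\begin{equation}
\label{eq:parallel}
\|\nabla\alpha\|_2\le K,\qquad\|\nabla_R\alpha\|_2\to0,\qquad\|\nabla\alpha\|_1\to0.
\end{equation}
The first bound follows from the Weitzenb\"ock formula, since $(\alpha,\beta)$ is a uniformly bounded harmonic spinor and $\|F_B\|_1\le K$. Next, \eqref{eq:pointwise} gives $\|\beta\|_\infty\to0$ and, by interpolation,
\begin{gather*}
\|\nabla\beta\|_2^2\le K\|\beta\|_1\|\nabla^2\beta\|_\infty\le Kr^{-1/2},\\
\|dw\|_1\le K\|w\|_1^{2/3}\|w\|_{W^{3,1}}^{1/3}\le Kr^{-1/6}.
\end{gather*}
Split the covariant derivative along $\ker\lambda$ as $\partial+\bar\partial$. Since $D_{B_0}u=0$, the Dirac equation gives
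\[
|\nabla_R\alpha|+|\bar\partial\alpha|\le K(|\nabla\beta|+|\beta|),
\]
and the right side tends to zero in $L^2$. Also $|\alpha||\partial\alpha|\le|dw|+|\alpha||\bar\partial\alpha|$ by the Leibniz rule. So $|\alpha||\nabla\alpha|\to0$ in $L^1$. Finally $|\nabla\alpha|\le(|\alpha|+|w|)|\nabla\alpha|$ and $\|w\|_2\to0$, which proves \eqref{eq:parallel}.

\emph{Step 2: the limit is invariant.} The curvature of $E$ is $-2\pi iG$, so
\[
-2\pi iG=d\langle\nabla\alpha,\alpha\rangle+\langle\nabla\alpha\wedge\nabla\alpha\rangle-2\pi iwG.
\]
By \eqref{eq:parallel}, the first term on the right tends to zero as a distribution, and the contraction of the second with $R$ tends to zero in $L^1$. By \eqref{eq:components},
\[
\|w\,\iota_RG\|_1\le K\|w\|_1(1+r\|\beta\|_\infty)\to0.
\]
Thus $\iota_RG_\infty=0$. Since $G_\infty$ is closed, in a Reeb flow box $I\times\Sigma$ it is the pullback of a finite signed measure $\mu$ on the disk $\Sigma$, which we orient by $d\lambda$.

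\emph{Step 3: the limit is integral.} Let $\Sigma_\varrho\Subset\Sigma$ be the open disks of radius $\varrho$ about an arbitrary point. Put
\[
\Phi(t,\varrho)=\int_{\{t\}\times\Sigma_\varrho}G.
\]
By Stokes's theorem and $\|G\|_1\le K$, these functions are bounded in $W^{1,1}$. They therefore converge in $L^1$ to their weak limit $\mu(\Sigma_\varrho)$. Along a subsequence, for almost every $(t,\varrho)$, we have $\Phi(t,\varrho)\to\mu(\Sigma_\varrho)$, and the integral of $|\nabla\alpha|+|w|$ over $\{t\}\times\partial\Sigma_\varrho$ tends to zero. The latter forces the holonomy $e^{2\pi i\Phi(t,\varrho)}$ of $E$ around this circle to tend to $1$. So $\mu(\Sigma_\varrho)\in\Z$ for almost every $\varrho$, and hence for every $\varrho$ by left continuity.

It follows that the atoms of $\mu$ have integer mass and are finite in number. Any other point has a neighborhood on which $\mu$ has total variation less than $1$. There $\mu$ vanishes on every disk, and so vanishes identically. The atoms are positive, because ${*(\lambda\wedge G)}\ge-K$ by \eqref{eq:pointwise} and \eqref{eq:components}.

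Thus in each flow box, $G_\infty$ is a finite sum of flow lines with positive integer weights. Since $Y$ is compact, these segments form an orbit set. Its action is $\int_Y\lambda\wedge G_\infty=c_k(\lambda)$. This completes the proof of Theorem~\ref{thm:properties}.\qed

\section{Proof of the quantitative closing lemma}
\label{sec:closing}

A Reeb orbit of $\lambda_\tau$ which misses $\U$ need not be a Reeb orbit of $\lambda$, since $df_\tau$ can be nonzero on $\partial\U$. We handle this by including $\tau$ as a variable in the usual Sard argument; compare \cite{Irie}.

\begin{lemma}
\label{lem:sard}
Let $\{\lambda_\tau\}$ be a positive deformation supported in $\U$. As $\tau$ ranges over $(0,1)$, the actions of the orbit sets of $\lambda_\tau$ disjoint from $\U$ form a set of measure zero.
\end{lemma}

\begin{proof}
Given a Reeb orbit of some $\lambda_{\tau_0}$, choose a small transverse disk. Let $P_\tau$ be the local return map for $\tau$ near $\tau_0$, with return time near the period of the orbit. Form a loop by following the flow of $\lambda_\tau$ from $x$ to $P_\tau(x)$, and returning along a straight segment in the disk. The integral $\ell(\tau,x)$ of $\lambda_\tau$ over this loop is a smooth function.

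If $P_\tau(x)=x$, then the loop is a Reeb orbit $\gamma$ of action $\ell(\tau,x)$, and the first variation formula gives
\[
d\ell=\Big(\int_\gamma\partial_\tau\lambda_\tau\Big)\,d\tau.
\]
This vanishes if $\gamma$ misses $\U$. By second countability, countably many functions $\ell_i$ account for all Reeb orbits with $0<\tau<1$. Each nonzero action in the statement is thus a critical value of one of the countably many functions $\ell_{i_1}(\tau_1,x_1)+\cdots+\ell_{i_n}(\tau_n,x_n)$. Apply Sard's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A ball in $M_{f_1}$ lies over a single component of $Y$. So $\op{Close}^L(Y,\lambda)$ is at most the maximum of its values on the components, and we may assume that $Y$ is connected. Write $c_k=c_k(\lambda)$.

Let $\{\lambda_\tau\}$ be a positive deformation supported in $\U$, and suppose that no $\lambda_\tau$ has a Reeb orbit of action at most $L$ meeting $\U$. We bound its width. By Continuity, Spectrality and Lemma~\ref{lem:sard}, the function $\tau\mapsto\min(c_k(\lambda_\tau),L)$ is continuous and its image has measure zero. It is therefore constant. If $k\ge2$ and $c_k<L$, it follows that $c_k(\lambda_1)=c_k$, and the Ball property gives
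\begin{equation}
\label{eq:gap}
\op{width}(\{\lambda_\tau\})\le c_k-c_{k-1}.
\end{equation}

Fix $\theta\in(0,1)$, and put $n=\lfloor\theta^2L^2/(2V)\rfloor$ and $m=\lfloor\theta^4L^2/(2V)\rfloor$. By Asymptotics, $c_n\sim\theta L$ and $c_m\sim\theta^2L$ as $L\to\infty$, and for large $L$ we have $c_k<L$ whenever $m<k\le n$. Averaging \eqref{eq:gap} over these $k$ gives a bound on the width which is independent of $\U$ and of the deformation. Hence
\[
\op{Close}^L(Y,\lambda)\le\frac{c_n-c_m}{n-m}=\frac1L\left(\frac{2V}{\theta(1+\theta)}+o(1)\right).
\]
Multiply by $L$, let $L\to\infty$, and then let $\theta\to1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{vc} D. Cristofaro-Gardiner, M. Hutchings and V. G. B. Ramos, \emph{The asymptotics of ECH capacities}, Invent. Math. {\bf 199} (2015), 187--214.

\bibitem{CPZ} D. Cristofaro-Gardiner, R. Prasad and B. Zhang, \emph{Periodic Floer homology and the smooth closing lemma for area-preserving surface diffeomorphisms}, arXiv:2110.02925.

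\bibitem{CS} D. Cristofaro-Gardiner and N. Savale, \emph{Sub-leading asymptotics of ECH capacities}, Selecta Math. {\bf 26} (2020), arXiv:1811.00485.

\bibitem{EH} O. Edtmair and M. Hutchings, \emph{PFH spectral invariants and $C^\infty$ closing lemmas}, arXiv:2110.02463.

\bibitem{EPT} A. Enciso, D. Peralta-Salas and F. Torres de Lizaur, \emph{Limiting measures and energy growth for sequences of solutions to Taubes's Seiberg-Witten equations}, arXiv:2203.09814.

\bibitem{H} M. Hutchings, \emph{Elementary spectral invariants and quantitative closing lemmas for contact three-manifolds}, arXiv:2208.01767.

\bibitem{Hnotes} M. Hutchings, \emph{Elementary spectral invariants and three-dimensional Reeb dynamics}, arXiv:2605.12958.

\bibitem{obg} M. Hutchings and C. H. Taubes, \emph{Gluing pseudoholomorphic curves along branched covered cylinders I, II}, J. Symplectic Geom. {\bf 5} (2007) and {\bf 7} (2009).

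\bibitem{cc2} M. Hutchings and C. H. Taubes, \emph{Proof of the Arnold chord conjecture in three dimensions II}, Geom. Topol. {\bf 17} (2013), 2601--2688.

\bibitem{Irie} K. Irie, \emph{Dense existence of periodic Reeb orbits and ECH spectral invariants}, J. Mod. Dyn. {\bf 9} (2015), 357--363.

\bibitem{JS} R. Jerrard and H. M. Soner, \emph{The Jacobian and the Ginzburg-Landau energy}, Calc. Var. Partial Differential Equations {\bf 14} (2002), 151--191.

\bibitem{KM} P. Kronheimer and T. Mrowka, \emph{Monopoles and three-manifolds}, Cambridge University Press, 2007.

\bibitem{MP} D. McDuff and L. Polterovich, \emph{Symplectic packings and algebraic geometry}, Invent. Math. {\bf 115} (1994).

\bibitem{Nguyen} M. L. Nguyen, \emph{Spectral invariants and equivariant monopole Floer homology for rational homology three-spheres}, arXiv:2409.04954.

\bibitem{Scorpan} A. Scorpan, \emph{Nowhere-zero harmonic spinors and their associated self-dual 2-forms}, Commun. Contemp. Math. {\bf 4} (2002).

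\bibitem{Shibata} T. Shibata, \emph{Symplectic capacities and Weyl laws from Abelian Higgs min max theory}, arXiv:2610.34062.

\bibitem{Sun} W. Sun, \emph{An estimate on energy of min-max Seiberg-Witten Floer generators}, arXiv:1801.02301.

\bibitem{T94} C. H. Taubes, \emph{The Seiberg-Witten invariants and symplectic forms}, Math. Res. Lett. {\bf 1} (1994), 809--822.

\bibitem{T95} C. H. Taubes, \emph{More constraints on symplectic forms from Seiberg-Witten invariants}, Math. Res. Lett. {\bf 2} (1995), 9--13.

\bibitem{T} C. H. Taubes, \emph{The Seiberg-Witten equations and the Weinstein conjecture}, Geom. Topol. {\bf 11} (2007), 2117--2202.

\bibitem{Tech} C. H. Taubes, \emph{Embedded contact homology and Seiberg-Witten Floer cohomology I--V}, Geom. Topol. {\bf 14} (2010).

\end{thebibliography}

\end{document}
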